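\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ckh}{\mathcal{C}\mathrm{Kh}}
\newcommand{\kh}{\mathrm{Kh}}
\newcommand{\kj}{\mathrm{KJ}}
\newcommand{\ul}{\underline}

\title{Counting Relative Khovanov-Jacobsson Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth surface in the $4$-ball determines a class in the Khovanov homology of its boundary. Sundberg and Swann showed that the slices of $\#_k(9_{46})$ realize at least $2^k$ such classes. We show that these classes: satisfy quadratic equations coming from parallel copies of the surface; number exactly $2^k$ over all smooth slices of $\#_k(9_{46})$, and of $\#_kP(n,-n,n)$; number exactly $m$, for any prescribed $m\geq1$, over all genus-minimizing surfaces of a suitable pretzel knot.
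\end{abstract}

\maketitle

\section{Introduction}

The maps that link cobordisms induce on Khovanov homology \cite{Kho00} are isotopy invariants up to sign \cite{Jac04,BN05}. For closed surfaces they see only the genus \cite{Ras05,Tan06}. Sundberg and Swann \cite{SS22} showed that a boundary changes this. To a surface $\Sigma$ in the $4$-ball bounded by a knot $K$ they attached the \textit{relative Khovanov-Jacobsson class}
$$\kj_\Sigma=\pm\kh(\Sigma)(1)\in\kh^{0,\chi(\Sigma)}(K).$$
They proved that the slices of $9_{46}=P(3,-3,3)$ realize at least two classes, and that the slices of $\#_kP(n,-n,n)$ realize at least $2^k$ for odd $n\geq3$. The same maps have since been used to distinguish exotic disks \cite{HS24} and Seifert surfaces \cite{HKMPS}.

These results are lower bounds, found by calculating with chosen surfaces. An upper bound has to account for every smooth surface, and a knot can have infinitely many slices even modulo local knotting \cite{MM25}. Conway and Powell \cite{CP21} classified the homotopy-ribbon disks for $9_{46}$ with one particular fundamental group. Khovanov maps are known to ignore particular operations, such as linking of components \cite{GL22} and rim surgery \cite{RZ26}. The class of an arbitrary slice is constrained by its pairings with other surfaces and by Sano's operator $\mathbf e$ \cite{San26}. These last conditions are affine, so they cannot give a finite bound. If two classes $\kj_0$ and $\kj_1$ satisfy them, then so does $(1-a)\kj_0+a\kj_1$ for every integer $a$.

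In this paper, we find quadratic conditions and use them to show that the bound of \cite{SS22} is exact. For odd $n_1,\dots,n_k\geq3$, \textit{every smooth slice of
$$P(n_1,-n_1,n_1)\,\#\cdots\#\,P(n_k,-n_k,n_k)$$
has the same relative Khovanov-Jacobsson class as one of the $2^k$ standard ribbon disks} (Corollary \ref{slices}). Nothing is assumed about the critical points of the slice or about its complement. This is a case of Theorem \ref{main}, which lists the classes of all genus-minimizing surfaces for a larger family of pretzel knots and their connected sums. Every positive integer occurs as the length of such a list. To our knowledge, these are the first knots for which the list has more than one entry and is known to be complete.

Section \ref{background} fixes notation. In Section \ref{parallel}, we use the deformation of Batson and Seed \cite{BS15}, in the local form due to Gujral and Levine \cite{GL22}, to show that two parallel copies of a surface compute a product of two coordinates of its class. In Section \ref{pretzel}, we find coordinates for the pretzel knots in question. The paper concludes in Section \ref{obstruct} by showing that the product of any two distinct coordinates vanishes, and by deducing the classification.

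\section{Background on Khovanov Homology}\label{background}

In this section, we collect the facts about states and cobordism maps that we need. Conventions follow \cite{SS22}, and coefficients are integers unless stated otherwise.

\subsection{States}
Let $D$ be a diagram with $n_-$ negative crossings and writhe $w$. An enhanced state on a state $\sigma$, with $v_+$ labels $1$ and $v_-$ labels $x$, has gradings
$$h=|\sigma|-n_-,\qquad \ell:=q-h=v_+-v_-+w,$$
where the height $|\sigma|$ is the number of $1$-smoothings. Each smoothed crossing leaves a \textit{trace}, an arc with its ends on the circles of $\sigma$. We call it a \textit{self-trace} if both ends lie on one circle.

We use the same letter for a state and for its all $x$-label. A merge kills $x\otimes x$ and a split sends $x$ to $x\otimes x$, so
\begin{equation}\label{diff}
d\sigma=\sum_c\pm\sigma_c .
\end{equation}
Here $c$ runs over the $0$-smoothed crossings with self-traces, and $\sigma_c$ is $\sigma$ with $c$ resmoothed. As in \cite{Ell09}, we call $\sigma$ a \textit{state cycle} if there is no such crossing.

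The argument for the following lemma is that of Baldwin and Plamenevskaya \cite{BP10}.

\begin{lemma}\label{unlink}
Let $U$ be a diagram of the $N$-component unlink in which no component crosses itself. Let $\sigma$ be a state with $N$ circles whose graph of circles and traces is bipartite. Then $\sigma$ is a cycle of bigrading $(h,q)=(0,-N)$, and it is nonzero in $\kh(U;\Q)$.
\end{lemma}
\begin{proof}
Checkerboard shade the complement of $\sigma$, and orient the circles as the boundary of the shaded part. Every trace then joins antiparallel arcs. After reversing the circles in one class of the bipartition, every trace joins parallel arcs. Hence $\sigma$ is the oriented smoothing for some orientation of $U$. The writhe is zero, since all linking numbers vanish, and this gives the bigrading.

Lee's canonical cycle for this orientation is a nonzero multiple of $\sigma$ plus terms with larger $q$. If $\sigma$ were a rational boundary, the canonical class would have a representative supported in $q>-N$. Reidemeister maps are filtered and preserve canonical classes up to nonzero scalars \cite{Ras10}. The same would therefore hold in the crossingless diagram, where the class is a multiple of $\bigotimes(x\pm1)$ and the differential is zero. This is a contradiction.
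\end{proof}

\subsection{Maps on Khovanov homology}\label{maps}
Cobordism maps are isotopy invariants up to sign for nonorientable cobordisms as well \cite[\S3]{LS22}. At any crossing, the $1$-smoothing spans a subcomplex and the $0$-smoothing spans the quotient. Up to sign, the inclusion and the projection are each induced by a saddle and a Reidemeister I move. We call the second cobordism a \textit{trim}, following \cite{SS22}.

Like \cite{HS24}, we work with the dual of the class. Let $D$ be a diagram of the mirror of $K$. Reflecting $\Sigma\colon\emptyset\to K$ gives a cobordism $D\to\emptyset$, and hence a functional
$$\phi_\Sigma\colon\kh(D)\to\Z$$
supported in bigrading $(0,-\chi)$, where $\chi=\chi(\Sigma)$. The complex of $K$ is dual to that of $D$, and $\kj_\Sigma$ maps to $\pm\phi_\Sigma$ under
\begin{equation}\label{dual}
\kh^{0,\chi}(K)\longrightarrow\operatorname{Hom}(\kh^{0,-\chi}(D),\Z).
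\end{equation}
By the universal coefficient theorem, \eqref{dual} is an isomorphism when $\kh^{1,-\chi}(D)=0$.

\section{Parallel Copies of a Surface}\label{parallel}

In this section, we give a criterion for a product $\phi_\Sigma(\lambda)\phi_\Sigma(\lambda')$ to vanish for all surfaces $\Sigma$ at once.

\subsection{The Batson-Seed deformation}
Here, we recall the construction of \cite{BS15,GL22} for two colors. Color each component of a diagram $\D$ by $A$ or $B$. A crossing is \textit{mixed} if its strands have different colors, and \textit{pure} otherwise. Checkerboard shade $\D$. For a mixed crossing $c$, put $\epsilon_c=1$ if the shading is on the left as one approaches $c$ along the $A$-strand, and put $\epsilon_c=-1$ otherwise.

Let $d_c$ be the part of $d$ that resmooths $c$, let $\partial_c$ be the reverse saddle with the same cube signs, and set
$$\partial=\sum_{c\text{ mixed}}\epsilon_c\partial_c .$$
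This map has bidegree $(-1,-2)$, so $d+\partial$ lowers $\ell$ by one. The definition also makes sense for tangles, in Bar-Natan's category of dotted cobordisms.

By neck cutting, $d_c\partial_c+\partial_cd_c$ is the sum of the dots on the two ends of either strand through $c$. Add these sums over all passages of $A$-strands through crossings, with signs given by the shading rule. The two passages through a pure crossing cancel, and the total telescopes along each strand. Hence $(d+\partial)^2$ is a signed sum of dots at the endpoints of color $A$. It depends only on the boundary data, and it is zero for links.

Let $\D^\flat$ be the \textit{layered} diagram, obtained by changing mixed crossings until $A$ always passes over $B$. A crossing change only interchanges the roles of $d_c$ and $\partial_c$. There is therefore an isomorphism
$$\kappa\colon(\ckh(\D),d+\partial)\longrightarrow(\ckh(\D^\flat),d+\partial)$$
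sending each enhanced state to plus or minus the same labeled smoothing.

Given a movie of a colored cobordism $F$, layering every frame gives a movie of a cobordism $F^\flat$. Each color keeps its own movie, but the two colors now lie in disjoint half-spaces.

\begin{proposition}\label{layer}
Let $F\colon\D\to\emptyset$ be an oriented colored cobordism. Suppose that $z$ is a homogeneous chain with $dz=\partial z=0$ and $h(z)\leq0$, and that $\kappa z$ is homogeneous with $h(\kappa z)=0$. Then
$$\kh(F)(z)=\pm\kh(F^\flat)(\kappa z).$$
\end{proposition}

This is a consequence of the work of Gujral and Levine \cite{GL22}. We include a short proof, using a lifting argument of the kind found in \cite{GH22,San26}.

\begin{proof}
To each move in the movie we assign a chain map $f=f_0+f_1+\cdots$ for $d+\partial$. Here $f_0$ is the usual map, and $f_j$ lowers $h$ by $2j$. We will arrange that $\kappa f\simeq\pm f^\flat\kappa$, where $f^\flat$ is the map of the layered move. It suffices to do this for the local tangles. If the move involves only one color, take $f=f_0$.

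Otherwise the move is a Reidemeister II or III move between braids $T$ and $T'$. The operators $(d+\partial)^2$ on the two sides are the same sum of boundary dots, so the graded commutator with $d+\partial$ is a differential on $\operatorname{Hom}(\ckh(T),\ckh(T'))$. Filter this complex by $q$. Braid complexes are invertible, so the homology of the associated graded complex is the endomorphism ring of the trivial braid. That ring is supported in $h=0$, and its part with $q=0$ is a copy of $\Z$ generated by $f_0$ (compare \cite[\S8]{BN05}).

The higher differentials change $h$ by odd amounts, so they vanish. The deformed homotopy classes of maps preserving $\ell$ therefore form an infinite cyclic group, generated by a lift $f=f_0+f_1+\cdots$. Applying the same reasoning to the inverse move and to the two composites shows that $f$ is a homotopy equivalence. The map $\kappa^{-1}f^\flat\kappa$ is another homotopy equivalence preserving $\ell$. It also generates the group, so it is homotopic to $\pm f$.

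Compose these maps along the two movies to obtain $\Phi$ and $\Phi^\flat$, both with target $\ckh(\emptyset)=\Z$. Since $z$ is a cycle for $d+\partial$, we have $\Phi(z)=\pm\Phi^\flat(\kappa z)$. On chains with $h\leq0$, the terms that lower $h$ take the value zero. Only the usual cobordism maps remain.
\end{proof}

\subsection{Product states}
Here, we apply Proposition \ref{layer} to two copies of one surface. Let $D$ be a knot diagram of writhe $w$. A \textit{cable diagram} $\D$ is obtained from the blackboard double of $D$ by inserting $2w$ negative crossings between the parallel strands, along any of the edges of $D$. (All our diagrams have $w>0$.) Its two components are copies of $D$ with linking number zero. We orient them in parallel and color them $A$ and $B$.

Let $\lambda$ and $\lambda'$ be state cycles of $D$ with $h=0$. A state $\zeta$ of $\D$ is a \textit{product state} for $(\lambda,\lambda')$ if:
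\begin{itemize}
\item[(P1)] its pure crossings are smoothed as in $\lambda$ for color $A$, and as in $\lambda'$ for color $B$;
\item[(P2)] it has as many circles as $\lambda$ and $\lambda'$ together;
\item[(P3)] it is a state cycle;
\item[(P4)] the graph of its circles and mixed traces is bipartite.
\end{itemize}

\begin{theorem}\label{product}
Let $\zeta$ be a product state for $(\lambda,\lambda')$. Suppose either that $h(\zeta)<0$, or that $h(\zeta)=0$ and $\zeta$ is a boundary in $\ckh(\D)$. Then every oriented cobordism $D\to\emptyset$ induces a map $\phi$ with
$$\phi(\lambda)\,\phi(\lambda')=0 .$$
\end{theorem}
\begin{proof}
The Seifert framing of the knot extends over the normal bundle of the cobordism. Hence $\D$ bounds a union $F$ of two disjoint parallel copies of the cobordism. Either hypothesis gives $\kh(F)(\zeta)=0$.

By (P4), no mixed trace is a self-trace, so $\partial\zeta=0$. For the same reason, and by (P3), the smoothing $\zeta$ is a state cycle of $\D^\flat$. We call this state cycle $\zeta^\flat$, so that $\kappa\zeta=\pm\zeta^\flat$.

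In $\D^\flat$, resolve the pure crossings that are $1$-smoothed in $\zeta$, and call the result $E$. It is a layered union of two diagrams $D_\lambda$ and $D_{\lambda'}$, whose $0$-states are $\lambda$ and $\lambda'$. Resolving the remaining pure crossings of $E$ by $0$-smoothings gives a diagram $U$, in which the circles of $\lambda$ lie over those of $\lambda'$. We have chain maps
$$\ckh(U)\longleftarrow\ckh(E)\longrightarrow\ckh(\D^\flat),$$
a projection and an inclusion, and $\zeta^\flat$ defines a cycle in all three complexes.

By (P2) and (P4), Lemma \ref{unlink} applies to $U$. It gives two facts. First, $\zeta^\flat$ is nonzero in $\kh(U;\Q)$, and so it is nonzero in $\kh(E;\Q)$. Second, exactly half of the mixed crossings are $1$-smoothed in $\zeta^\flat$. For any orientation of a layered diagram, exactly half of the mixed crossings are negative. It follows that $h(\zeta^\flat)=h(\lambda)+h(\lambda')=0$ in $\D^\flat$, and Proposition \ref{layer} gives
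\begin{equation}\label{zero}
\kh(F^\flat)(\zeta^\flat)=0 .
\end{equation}

Now slide the two layers of $E$ apart. By (P2) and the count of mixed crossings just made, the resulting isomorphism carries $[\zeta^\flat]$ into the bigrading of the all $x$-label $\xi$ of the $0$-state of $D_\lambda\sqcup D_{\lambda'}$. The chain group in that bigrading is spanned by $\xi$. Thus $[\zeta^\flat]$ is carried to $a[\xi]$ for some integer $a\neq0$.

The inclusion $\ckh(E)\to\ckh(\D^\flat)$ is induced by a layered cobordism. Its composite with $F^\flat$ is isotopic to the slide, followed by the split union of the cobordisms $D_\lambda\to D\to\emptyset$ and $D_{\lambda'}\to D\to\emptyset$. That split union sends $\xi$ to $\pm\phi(\lambda)\phi(\lambda')$. By isotopy invariance, the left side of \eqref{zero} equals $\pm a\,\phi(\lambda)\phi(\lambda')$.
\end{proof}

\section{Calculations for Pretzel Knots}\label{pretzel}

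In this section, we introduce our knots and find a basis for the group on which $\phi_\Sigma$ is defined.

\subsection{Diagrams and state cycles}
Call a pretzel knot $P(-n,p_1,\dots,p_r)$ \textit{admissible} if $r\geq2$ is even, all parameters are odd, $\min_jp_j=n\geq3$, and either $r=2$ or $n>2r$. Column $j\geq 1$ is \textit{short} if $p_j=n$, and $m$ denotes the number of short columns. The knot $P(n,-n,n)=P(-n,n,n)$ is admissible with $r=m=2$.

Write $s$ for the crossing of two vertical strands whose $0$-smoothing is vertical, and $t=s^{-1}$ for the crossing whose $0$-smoothing is horizontal. With the sign convention of \cite{SS22}, the mirror of $P(-n,p_1,\dots,p_r)$ has the pretzel diagram with columns
$$s^n,\ t^{p_1},\ \dots,\ t^{p_r}$$
in cyclic order, numbered $0,1,\dots,r$. The two strands of each column are antiparallel. The crossings of column $0$ are negative and all others are positive, so $w=\sum p_j-n$. Fix an edge $u$ that leaves the top of column $0$.

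For a short column $j$, let $\lambda_j$ be the state that is vertical in columns $0$ and $j$ and horizontal elsewhere. It has two large circles and $\sum_{i\neq j}(p_i-1)$ small ones, where $i$ ranges over $1,\dots,r$. It is a state cycle with $h=0$ and $q=r-3$.

From now on, $K=K_1\#\cdots\#K_k$ is a connected sum of admissible pretzel knots, with corresponding numbers $r_i$ and $m_i$. Put
$$g=\sum_i\frac{r_i-2}{2},\qquad M=m_1\cdots m_k .$$
We form a diagram $D$ of the mirror of $K$ by cutting each summand at $u$ and joining the resulting tangles in a ring. An \textit{index} $I$ is a choice of one short column in each summand, so there are $M$ indices. Joining the chosen states gives a state cycle $\lambda_I$ of bigrading $(0,2g-1)$.

\begin{lemma}\label{rank}
With any coefficients, $\kh^{h,q}(D)=0$ for $q-h<2g-1$. The group $\kh^{0,2g-1}(D)$ has rank at most $M$.
\end{lemma}
\begin{proof}
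After delooping \cite{BN07}, the complex of a tangle with two ends consists of shifted copies of an arc. Shifts add when tangles are joined, and closing an arc of shift $\ell$ gives two generators of gradings $\ell\pm1$. It is therefore enough to reduce the complex of each summand to one whose arcs all have $\ell\geq r-2$, with equality for exactly $m$ of them.

Let $\mathbf 1$ and $e$ denote the vertical and horizontal smoothings. The standard reduced complexes of the columns \cite{Kho00,BN07} are
$$t^p\simeq\big(e\{1-p\}\to e\{2-p\}\to\cdots\to e\{0\}\to\mathbf 1\{0\}\big),\qquad
s^n\simeq\big(\mathbf 1\{0\}\to e\{0\}\to\cdots\to e\{n-1\}\big),$$
where braces record the shift in $v_+-v_-$. Filter by the terms chosen in columns $1,\dots,r$, and let $S$ be the set of those columns in which the term is $\mathbf 1$.

If $S$ is empty, then column $0$ is a row of $n$ kinks. Gaussian elimination replaces it by one arc shifted by $n$, and
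$$\ell\geq w+n+\sum_j(1-p_j)=r .$$
If $S$ is not empty, then the term $\mathbf 1$ of column $0$ gives an arc and $|S|$ circles, while each term $e$ gives an arc and $|S|-1$ circles. Hence
$$\ell\geq w+\sum_{j\notin S}(1-p_j)-|S|=r-n+\sum_{j\in S}(p_j-2)\geq r-2 .$$
Equality requires $S$ to be a single short column. It then holds for exactly one arc.
\end{proof}

\subsection{Surfaces of minimal genus}
Here, we describe the standard surfaces. Given $I$, trim every crossing that is horizontal in $\lambda_I$. These crossings are positive, so the trims are orientable. What remains of each summand is the closure of the braid $s^nt^n$, together with the small circles. The whole diagram is thus an unlink with as many components as $\lambda_I$ has circles, and we cap it off with disks.

The result is a connected cobordism $D\to\emptyset$ of Euler characteristic $1-2g$. Its reflection is a genus $g$ surface $\Sigma_I$ bounded by $K$. For $P(n,-n,n)$, these are the two ribbon disks obtained by cutting the left or the right column.

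\begin{lemma}\label{basis}
We have $\phi_{\Sigma_I}(\lambda_J)\neq0$ if and only if $I=J$. The $\lambda_I$ form a basis of $\kh^{0,2g-1}(D;\Q)$.
\end{lemma}
\begin{proof}
If $J\neq I$, then $\lambda_J$ has a $1$-smoothing at a trimmed crossing, so the trims kill it. The image of $\lambda_I$ satisfies the hypotheses of Lemma \ref{unlink}. It is therefore a nonzero multiple of $x\otimes\cdots\otimes x$ in the homology of the unlink, and the caps do not kill it. The second statement follows from Lemma \ref{rank}.
\end{proof}

\begin{lemma}\label{onto}
Every connected surface $\Sigma$ bounded by $K$ has genus at least $g$. If its genus equals $g$, then $\phi_\Sigma$ is surjective.
\end{lemma}
\begin{proof}
Let $\F$ be a field of prime order, and consider Bar-Natan's filtered deformation over $\F$. In this theory a connected cobordism between knots induces an isomorphism. Its chain map is filtered of degree $\chi$, and the leading term is the Khovanov map (\cite{Ras10}; see \cite[\S2]{LS14} for arbitrary fields). Puncturing $\Sigma$ and capping off the puncture, we see that the deformed $\phi_\Sigma$ is nonzero on some class with $h=0$.

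By Lemma \ref{rank}, this class has a representative $z$ supported in $q\geq2g-1$. Since $\ckh(\emptyset)$ lies in $q=0$, we must have $2g-1+\chi(\Sigma)\leq0$. In the case of equality, the part of $z$ with $q=2g-1$ is a Khovanov cycle on which $\phi_\Sigma$ is nonzero in $\F$. Its class lifts to an integral class, because $\kh^{1,2g-1}(D)=0$. So no prime divides all the values of $\phi_\Sigma$.
\end{proof}

\section{Obstructing Relative Khovanov-Jacobsson Classes}\label{obstruct}

In this section, we construct product states for every pair of indices and prove the classification. Until Section \ref{classify}, we work with a single admissible summand. The shape of the states was suggested by the calculation of colored Jones degrees in \cite{LV16}.

\subsection{Doubled columns}
Number the four strands of a doubled column $1,2,3,4$ from one side to the other. Write $s_i$ and $t_i$ for crossings between positions $i$ and $i+1$, and $e_i$ for their horizontal smoothing. Doubling replaces $s$ by $s_2s_1s_3s_2$, and it replaces $t$ by
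$$C=t_2t_1t_3t_2 .$$
The colors across the top of every column read $ABBA$, after naming the colors suitably. Each doubled crossing interchanges the patterns $ABBA$ and $BAAB$, so the colors across the bottom read $BAAB$. With these patterns, the crossings of index $2$ are pure and the others are mixed.

The $2w$ inserted crossings are of type $t$. We place some of them inside the columns as specified below. All the others go on the edge $u$ and are smoothed vertically. In each construction a positive even number is left for $u$. The cable diagram has $n_-=4n+2w$.

We use three ways of smoothing a column in which the two colors agree.
\begin{itemize}
\item[(V)] Smooth every crossing vertically.
\item[(H)] Insert two crossings to form $t_3C^pt_1$. Smooth those two vertically and all others horizontally. Between the factors of $C^p$ the colors now read $ABAB$, so the crossings $t_2$ are the mixed ones. The result is the double of the horizontally smoothed column. Each mixed trace joins two parallel copies of one arc or circle. Each pure trace joins a small circle to a different circle.
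\item[(H$'$)] In $C^p$, smooth $t_1$ and $t_3$ vertically in the first and last factors, and smooth all other crossings horizontally. The result is $e_2^2(e_2e_1e_3e_2)^{p-2}e_2^2$. Each pure trace joins a small circle to a different circle. The vertical mixed traces attach one small circle to a top arc and another to a bottom arc. The horizontal mixed traces form a path of length $p-2$, with doubled edges, from a top arc to a bottom arc through $p-3$ further small circles.
\end{itemize}
Both (H) and (H$'$) give two nested arcs across the top, two across the bottom, and $2p-2$ small circles. Both use the $0$-smoothing at every pure crossing.

\begin{lemma}\label{diagonal}
For each short column $j$, the pair $(\lambda_j,\lambda_j)$ has a product state with $h=0$.
\end{lemma}
\begin{proof}
Use (V) in columns $0$ and $j$, and (H) elsewhere. The state is the double of $\lambda_j$, so (P1) and (P2) hold. Every mixed trace joins the two copies of one circle, and every pure $0$-trace joins two different circles. This gives (P3) and (P4). The $1$-smoothings are the $4n$ crossings of column $j$ and the $2w$ inserted crossings, so $h=0$.
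\end{proof}

\subsection{Two different short columns}
Here, we construct a product state for $(\lambda_X,\lambda_Y)$, where $X$ and $Y$ are distinct short columns. They divide the cyclic order into two intervals. Use (V) in column $0$, and use (H) in the other columns of the interval containing it. Use (H$'$) in the columns of the opposite interval, and let $\tau\leq r-2$ be their number.

Number the strands in both $X$ and $Y$ so that positions $3,4$ lead toward column $0$. Positions $1,2$ of $X$ are then joined to positions $1,2$ of $Y$, along the top and along the bottom. Read $X$ downward and $Y$ upward, so that the end of each leads to the beginning of the other.

Write $n=2\nu+1$. In both columns, insert $n-1$ crossings to form $(C^2t_1^2)^{\nu-1}C^2t_3^2C$. Smooth horizontally exactly the underlined crossings in
\begin{equation}\label{column}
\big(\ul{t_2}\,t_1\,\ul{t_3}\,t_2\;t_2\,t_1\,\ul{t_3}\,\ul{t_2}\;\;\ul{t_1}\,\ul{t_1}\big)^{\nu-1}\;\;
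\ul{t_2}\,t_1\,\ul{t_3}\,t_2\;t_2\,t_1\,\ul{t_3}\,\ul{t_2}\;\;t_3\,t_3\;\;\ul{t_2}\,\ul{t_1}\,t_3\,t_2 .
\end{equation}
Call the resulting state $\zeta$.

We will also need nearby states, so we describe the circles in some generality. Consider any state that agrees with $\zeta$ outside $X$ and $Y$. List the indices of the horizontally smoothed crossings of $X$ and then of $Y$, as a cyclic word. Assume that each column contributes a letter, that consecutive letters differ by at most one, and that at each of the two junctions one of the adjacent letters is $1$.

Between two consecutive letters lie the cup of the first and the cap of the second. We call this piece a \textit{gap}. If the letters are equal, the gap is a small circle. If they differ, the gap is a zigzag in one of two strands running through the column that contains the letter $2$. It lies on the strand entering at position $3$ if the letters are $\{1,2\}$, and on the strand entering at position $4$ if they are $\{2,3\}$. Denote these strands by $\alpha$ and $\beta$, respectively. They close up through column $0$ into four distinct large circles, which cross that column in the order
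$$\beta_X,\ \alpha_X,\ \alpha_Y,\ \beta_Y .$$
The trace of a letter joins the two gaps next to it. We obtain the following rule.
\begin{itemize}
\item[$(*)$] A letter has a self-trace exactly when it is the middle letter of $121$, of $232$, of $323$, or of a subword $212$ whose two letters $2$ lie in the same column.
\end{itemize}

\begin{lemma}\label{mixed}
The state $\zeta$ is a product state for $(\lambda_X,\lambda_Y)$, and $h(\zeta)=4\tau-2(n-3)$. This is negative unless the summand is $9_{46}$, in which case it is zero.
\end{lemma}
\begin{proof}
In \eqref{column}, the underlined pure crossings are those of the color that begins in positions $2,3$. This color is $B$ in $X$ and $A$ in $Y$, which gives (P1).

Each of the two columns has the word $(233211)^{\nu-1}233221$. It has $n-1$ pairs of equal consecutive letters, and so contributes $n-1$ small circles. Together with the four large circles and the small circles of the other columns, this gives (P2).

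By $(*)$, no letter has a self-trace. The traces in column $0$ join consecutive large circles. The two junction gaps lie one on $\alpha_X$ and the other on $\alpha_Y$, so the top and bottom arcs of an (H$'$) column lie on different circles. Together with the descriptions of (H) and (H$'$), this gives (P3).

For (P4), consider the mixed traces in $X$ and $Y$. The last letter $1$ of each column joins $\alpha_X$ to $\alpha_Y$. Each pair $33$, each pair $11$, and each inserted pair $t_3t_3$ attaches its own small circle to a single large circle. All other mixed traces there join $\alpha$ to $\beta$ in the same column. The mixed traces in column $0$ and on $u$ also join $\alpha_X$ to $\beta_X$ or $\alpha_Y$ to $\beta_Y$. Ignoring multiple edges, we have so far the path $\beta_X\alpha_X\alpha_Y\beta_Y$ with leaves attached. An (H) column adds only existing edges and disjoint edges. An (H$'$) column adds leaves, isolated vertices, and a path of odd length from $\alpha_X$ to $\alpha_Y$. The graph is bipartite.

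Finally we count $1$-smoothings. Among the inserted crossings there are $2w-2(n-3)$. Among the remaining crossings there are $2n$ in each of $X$ and $Y$, and four in each (H$'$) column. Subtracting $n_-=4n+2w$ gives the formula. If $r=2$ then $\tau=0$, and if $n>2r$ then $4\tau\leq4(r-2)<2(n-3)$.
\end{proof}

The remaining case is handled by a direct calculation.

\begin{lemma}\label{exact}
For $9_{46}$, the state $\zeta$ is a boundary.
\end{lemma}
\begin{proof}
Number the crossings of each column from $1$ to $14$ in reading order:
$$\begin{array}{c|cccccccccccccc}
\text{number}&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
\text{crossing}&t_2&t_1&t_3&t_2&t_2&t_1&t_3&t_2&t_3&t_3&t_2&t_1&t_3&t_2
\end{array}$$
We specify a state by its sets of horizontally smoothed crossings. For $\zeta$, both sets are
$$Z=\{1,3,7,8,11,12\},$$
with word $233221$. Put $Z'=\{2,4,7,9,11,12\}$, with word $123321$. Consider the following five states. The last column of the table lists the $0$-smoothed crossings with self-traces, as given by $(*)$.
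$$\begin{array}{c|l|l|l|l}
&X&Y&\text{word}&\text{self-traces}\\ \hline
\eta_1&Z&\{1,3,7,8,9,11,12\}&233221\mid233\ul{23}21&8,\ 9\text{ in }Y\\
\eta_2&Z&\{1,3,4,7,9,11,12\}&233221\mid2\ul{32}3321&3,\ 4\text{ in }Y\\
\eta_3&Z&\{1,2,4,7,9,11,12\}&233221\mid\ul{21}23321&1,\ 2\text{ in }Y\\
\eta_4&\{1,3,7,8,11,12,14\}&Z'&23322\ul{12}\mid123321&12,\ 14\text{ in }X\\
\eta_5&\{1,3,7,8,11,13,14\}&Z'&23322\ul{3}2\mid123321&13\text{ in }X
\end{array}$$
Let $\zeta_0=\zeta$. Let $\zeta_1,\zeta_2,\zeta_3,\zeta_4$ be obtained from $\eta_1,\eta_2,\eta_3,\eta_4$ by resmoothing the first listed crossing, namely $8$, $3$, $1$, and $12$. Resmoothing the last listed crossing of $\eta_i$ gives $\zeta_{i-1}$. By \eqref{diff},
$$d\eta_i=\pm\zeta_{i-1}\pm\zeta_i\quad(1\leq i\leq4),\qquad d\eta_5=\pm\zeta_4 .$$
A signed sum of the $\eta_i$ therefore has boundary $\zeta$.
\end{proof}

\subsection{The classification}\label{classify}
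We return to the connected sum $K$, with its genus $g$ and its standard surfaces $\Sigma_I$.

\begin{theorem}\label{main}
Let $K$ be a connected sum of admissible pretzel knots. Its smooth $4$-genus is $g$. Every smooth, connected, oriented surface $\Sigma$ of genus $g$ in the $4$-ball bounded by $K$ satisfies
$$\kj_\Sigma=\kj_{\Sigma_I}$$
for exactly one index $I$. In particular, these surfaces realize exactly $m_1\cdots m_k$ relative Khovanov-Jacobsson classes.
\end{theorem}
\begin{proof}
The statement about the genus follows from Lemma \ref{onto} and the existence of the $\Sigma_I$.

Fix indices $I\neq J$. In each summand, take the product state of Lemma \ref{diagonal} or Lemma \ref{mixed}, according to whether $I$ and $J$ agree there. Cut both strands along $u$ and join the summands in a ring. Moving a cut past one of the inserted crossings on $u$ interchanges the order of the colors, so we can make the colors match.

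In each summand, the two cut strands lie on distinct circles that are joined by a mixed trace. Joining the summands therefore creates no self-traces, and it glues bipartite graphs along an edge. Each of the $k-1$ connected sums lowers the number of circles by two in the cable, and by one in each of $\lambda_I$ and $\lambda_J$. We obtain a product state $\zeta$ for $(\lambda_I,\lambda_J)$. Its homological grading is the sum of those of the summands, so $h(\zeta)\leq0$.

If $h(\zeta)=0$, then a summand in which $I$ and $J$ differ must be $9_{46}$. Carry out the calculation of Lemma \ref{exact} in that summand, leaving the others fixed. In each $\eta_i$ the cut strands still lie on distinct circles, so the list of self-traces is unchanged and $\zeta$ is a boundary. In either case, Theorem \ref{product} gives
$$\phi_\Sigma(\lambda_I)\,\phi_\Sigma(\lambda_J)=0\qquad\text{for all }I\neq J .$$

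Thus $\phi_\Sigma$ is nonzero on at most one $\lambda_I$. By Lemma \ref{basis}, it is a rational multiple of some $\phi_{\Sigma_I}$. Both functionals are surjective by Lemma \ref{onto}, so $\phi_\Sigma=\pm\phi_{\Sigma_I}$. By Lemma \ref{rank}, the map \eqref{dual} is an isomorphism, and hence $\kj_\Sigma=\kj_{\Sigma_I}$. The classes $\kj_{\Sigma_I}$ are distinct by Lemma \ref{basis}.
\end{proof}

\begin{corollary}\label{slices}
For odd $n_1,\dots,n_k\geq3$, the smooth slices of $\#_{i=1}^kP(n_i,-n_i,n_i)$ realize exactly $2^k$ relative Khovanov-Jacobsson classes. In particular, the slices of $9_{46}$ realize exactly two.
\end{corollary}
\begin{proof}
Each summand is admissible with $r=m=2$, so $g=0$.
\end{proof}

\begin{corollary}
For every $m\geq1$, there is a pretzel knot whose genus-minimizing surfaces in the $4$-ball realize exactly $m$ relative Khovanov-Jacobsson classes.
\end{corollary}
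\begin{proof}
Choose an even $r\geq m$ and put $n=2r+1$. Take $m$ of the $p_j$ equal to $n$, and the rest equal to $n+2$.
\end{proof}

\begin{corollary}
Let $K$ and $K'$ be connected sums of admissible pretzel knots. The smooth concordances from $K$ to $K'$ induce only finitely many maps $\kh^{0,1-2g}(K)\to\kh^{0,1-2g}(K')$. Each sends the class of every standard surface of $K$ to the class of a standard surface of $K'$.
\end{corollary}
\begin{proof}
Composing $\Sigma_I$ with a concordance gives a genus-minimizing surface for $K'$, to which Theorem \ref{main} applies. By \eqref{dual} and Lemma \ref{basis}, both groups are free and the $\kj_{\Sigma_I}$ span the source rationally. A map is therefore determined by their images, and there are finitely many choices.
\end{proof}

\begin{remark}
Theorem \ref{main} classifies the values of the invariant, and not the surfaces up to isotopy. We do not know whether the condition $n>2r$ is needed when $r>2$. In Lemma \ref{rank} the classes lie on the extreme diagonal of $\kh(D)$, the one that appears in Ng's bound on the Thurston-Bennequin number \cite{Ng05}. It is natural to ask whether the slices of $K$ realize finitely many classes whenever its mirror has a Legendrian representative with $tb=-1$. Theorem \ref{product} applies to any knot diagram with suitable states, but our construction of those states does not settle this question.
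\end{remark}

\begin{thebibliography}{HKMPS}

\bibitem[BN05]{BN05} D. Bar-Natan, Khovanov's homology for tangles and cobordisms, \emph{Geom. Topol.} \textbf{9} (2005), 1443--1499.

\bibitem[BN07]{BN07} D. Bar-Natan, Fast Khovanov homology computations, \emph{J. Knot Theory Ramifications} \textbf{16} (2007), 243--255.

\bibitem[BP10]{BP10} J. A. Baldwin and O. Plamenevskaya, Khovanov homology, open books, and tight contact structures, \emph{Adv. Math.} \textbf{224} (2010), 2544--2582.

\bibitem[BS15]{BS15} J. Batson and C. Seed, A link-splitting spectral sequence in Khovanov homology, \emph{Duke Math. J.} \textbf{164} (2015), 801--841.

\bibitem[CP21]{CP21} A. Conway and M. Powell, Characterisation of homotopy ribbon discs, \emph{Adv. Math.} \textbf{391} (2021), 107960.

\bibitem[Ell09]{Ell09} A. Elliott, Graphical methods establishing nontriviality of state cycle Khovanov homology classes, arXiv:0907.0396.

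\bibitem[GH22]{GH22} E. Gorsky and M. Hogancamp, Hilbert schemes and $y$-ification of Khovanov-Rozansky homology, \emph{Geom. Topol.} \textbf{26} (2022), 587--678.

\bibitem[GL22]{GL22} O. S. Gujral and A. S. Levine, Khovanov homology and cobordisms between split links, \emph{J. Topol.} \textbf{15} (2022), 973--1016.

\bibitem[HKMPS]{HKMPS} K. Hayden, S. Kim, M. Miller, J. Park, and I. Sundberg, Seifert surfaces in the $4$-ball, \emph{J. Eur. Math. Soc.}; arXiv:2205.15283.

\bibitem[HS24]{HS24} K. Hayden and I. Sundberg, Khovanov homology and exotic surfaces in the $4$-ball, \emph{J. Reine Angew. Math.} \textbf{809} (2024), 217--246.

\bibitem[Jac04]{Jac04} M. Jacobsson, An invariant of link cobordisms from Khovanov homology, \emph{Algebr. Geom. Topol.} \textbf{4} (2004), 1211--1251.

\bibitem[Kho00]{Kho00} M. Khovanov, A categorification of the Jones polynomial, \emph{Duke Math. J.} \textbf{101} (2000), 359--426.

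\bibitem[LS14]{LS14} R. Lipshitz and S. Sarkar, A refinement of Rasmussen's $s$-invariant, \emph{Duke Math. J.} \textbf{163} (2014), 923--952.

\bibitem[LS22]{LS22} R. Lipshitz and S. Sarkar, A mixed invariant of nonorientable surfaces in equivariant Khovanov homology, \emph{Trans. Amer. Math. Soc.} \textbf{375} (2022), 8807--8849.

\bibitem[LV16]{LV16} C. R. S. Lee and R. van der Veen, Slopes for pretzel knots, \emph{New York J. Math.} \textbf{22} (2016), 1339--1364.

\bibitem[MM25]{MM25} J. Meier and A. N. Miller, Slice disks modulo local knotting, arXiv:2503.09870.

\bibitem[Ng05]{Ng05} L. Ng, A Legendrian Thurston-Bennequin bound from Khovanov homology, \emph{Algebr. Geom. Topol.} \textbf{5} (2005), 1637--1653.

\bibitem[Ras05]{Ras05} J. Rasmussen, Khovanov's invariant for closed surfaces, arXiv:math/0502527.

\bibitem[Ras10]{Ras10} J. Rasmussen, Khovanov homology and the slice genus, \emph{Invent. Math.} \textbf{182} (2010), 419--447.

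\bibitem[RZ26]{RZ26} Q. Ren and F.-R. Zhan, Insensitivity of Khovanov homology under rim surgery, arXiv:2607.25302.

\bibitem[San26]{San26} T. Sano, $y$-ified Khovanov homology, Koszul duality, and knot concordance, arXiv:2612.02249.

\bibitem[SS22]{SS22} I. Sundberg and J. Swann, Relative Khovanov-Jacobsson classes, \emph{Algebr. Geom. Topol.} \textbf{22} (2022), 3983--4008; arXiv:2103.01438.

\bibitem[Tan06]{Tan06} K. Tanaka, Khovanov-Jacobsson numbers and invariants of surface-knots derived from Bar-Natan's theory, \emph{Proc. Amer. Math. Soc.} \textbf{134} (2006), 3685--3689.

\end{thebibliography}

\end{document}
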